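\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{question}[teo]{Question}

\def\t{\triangleleft}
\def\ot{\otimes}
\def\wt{\widetilde}
\def\B{\mathfrak{B}}
\def\id{\mathrm{Id}}
\def\Im{\mathrm{Im}}
\def\Ker{\mathrm{Ker}}
\def\sgn{\mathrm{sgn}}
\def\pr{\mathrm{pr}}
\def\BB{\mathbb{B}}
\def\SS{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathcal{P}}

\title{Acyclicity of the Nichols complex associated to a set theoretical
solution of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
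Let $(X,\sigma)$ be a bijective set theoretical solution of the Yang-Baxter
equation, $A$ its semigroup algebra and $\B$ the Nichols algebra of $-\sigma$.
Farinati and Garc\'ia Galofre showed that the comparison map from Yang-Baxter
to Hochschild homology factors through a complex $A\ot\B\ot A$, and asked
whether this complex resolves $A$. For finite $X$ we prove that it does if and
only if $\sigma^2=\id$, over any nonzero commutative ring and with no
non-degeneracy hypothesis. The first step is to show that every finite solution
has the same braid group orbits as a rack. We also settle their conjecture on
involutive solutions: for finite $X$ it holds exactly when $2$ is invertible,
and for countable $X$ it can fail in every positive characteristic.
\end{abstract}

\section{Introduction}

A set theoretical solution $(X,\sigma)$ of the Yang-Baxter equation comes with
two homology theories. One is the Yang-Baxter homology of \cite{CES}, which
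extends rack homology and is a source of knot invariants. The other is the
Hochschild homology of the semigroup algebra $A$ of the solution. Farinati and
Garc\'ia Galofre \cite{FG} described the first one by means of a d.g.\ bialgebra
$B$. Their comparison theorem \cite[\S4]{FG} says that the quantum symmetrizer
maps $B$ to the bar resolution of $A$, with image $A\ot\B\ot A$, and they asked
if this image is acyclic. For involutive $\sigma$ they also considered a quotient
$B/Invo$, proved that it is acyclic when $\Q\subseteq k$, and conjectured that it
always is \cite[\S3.5]{FG}.

Lebed \cite{Le} gave a positive answer to the analogous question for idempotent
solutions. For bijective solutions there are known cases in both directions. If
$X$ is finite, non-degenerate and involutive, acyclicity of $A\ot\B\ot A$ over a
field follows from the results of Gateva-Ivanova and Van den Bergh \cite{GV},
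who proved that $A$ is Koszul (see \cite{Cr} for the explicit complex). If $X$ is
the dihedral quandle with three elements the complex is not acyclic, because $\B$
is then a Fomin-Kirillov algebra, which is not Koszul \cite{Ro,SV}.

In this work we answer the question for all finite solutions and all rings:
{\em $A\ot\B\ot A$ is acyclic if and only if $\sigma^2=\id$}
(Theorem \ref{main}). Degenerate solutions are included thanks to a structure
result: every finite solution has, up to isomorphism, the same braid group
orbits as a finite rack (Theorem \ref{rack}). For non-degenerate solutions this
is the classical derived rack \cite{So,LYZ,LV}.

As a first application we treat involutive solutions of any cardinality. We
attach to $X$ a set of primes $\PP(X)$ and show that $B/Invo$ is acyclic exactly
when these primes are invertible in $k$ (Theorem \ref{invo}). For finite or left
non-degenerate solutions $\PP(X)=\{2\}$, so the conjecture of \cite{FG} holds
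for them whenever $\frac12\in k$. The second application is the negative half of
Theorem \ref{main}; it shows in particular that the Nichols algebra of a finite
non-involutive solution is never Koszul (Corollary \ref{koszul}). Finally we
prove that both implications of Theorem \ref{main} fail for countable sets, and
that every set of primes occurs as $\PP(X)$ (Theorem \ref{infinite}). Thus the
conjecture is false in general, also in odd characteristic.

The argument for quandles uses the description of the bar complex of a shuffle
algebra by cochains of the braid group, due to Ellenberg, Tran and Westerland
\cite{ETW}, who also study the Koszul complex of $\B$. It was suggested by the
interpretation of $\B$ through intersection cohomology, due to Kapranov and
Schechtman \cite{KS}. The proofs below are algebraic and do not depend on these
two papers.

\subsection{Basic definitions}

Throughout, $k$ is a nonzero commutative ring. A {\em solution} is a nonempty set
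$X$ with a bijection $\sigma$ of $X\times X$ satisfying the braid equation. The
braid group $\BB_n$ acts on the set $X^n$ of words of length $n$, with $\sigma_i$
acting on the letters $i,i+1$. By an {\em orbit of $X$} we mean a $\BB_n$-orbit
in $X^n$ for some $n\ge1$. We put $V=kX$ and
\[
A=TV/\langle xy-zt:\sigma(x,y)=(z,t)\rangle ,
\]
so the orbits in $X^n$ form a basis of $A_n$. The solution is {\em involutive} if
$\sigma^2=\id$; then $\BB_n$ acts through the symmetric group $\SS_n$.

A {\em rack} is a set with a self-distributive operation $\t$ whose right
translations $R_y=-\t y$ are bijective. We regard it as the solution
$\sigma(x,y)=(y,x\t y)$. It is a {\em quandle} if $x\t x=x$ for all $x$, and it is
{\em trivial} if every $R_y$ is the identity. A rack is involutive if and only if
it is trivial.

Crossing a block $w\in X^m$ with a block $u\in X^n$ by means of $\sigma$ gives a
bijection $(w,u)\mapsto({}^wu,w^u)$ from $X^m\times X^n$ to $X^n\times X^m$. The
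words $wu$ and ${}^wu\,w^u$ lie in the same orbit, and
\begin{equation}\label{blocks}
{}^{ww'}u={}^w({}^{w'}u),\qquad {}^w(uv)={}^wu\ {}^{(w^u)}v .
\end{equation}
The braid equation gives, for $\gamma\in\BB_m$ and $\beta\in\BB_n$,
\begin{equation}\label{natural}
{}^{\gamma w}(\beta u)=\beta({}^wu),\qquad (\gamma w)^{\beta u}=\gamma(w^u).
\end{equation}
We say that $X$ is {\em left non-degenerate} if $y\mapsto{}^xy$ is bijective for
all $x\in X$.

For $\pi\in\SS_n$ let $T_\pi\in\BB_n$ be the lift of a reduced expression of $\pi$.
For $I\subseteq\{1,\dots,n-1\}$ let $QS_I=\sum\sgn(\pi)T_\pi$, the sum being over
the subgroup generated by the transpositions $(i,i+1)$ with $i\in I$. We write
$QS_n$ when this subgroup is $\SS_n$. Summing over minimal coset representatives
one gets, for $I\subseteq J\subseteq J'$,
\begin{equation}\label{cosets}
QS_J=P_{J,I}QS_I=QS_IP'_{J,I},\qquad P_{J',J}P_{J,I}=P_{J',I}.
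\end{equation}
In particular
\begin{equation}\label{factor}
QS_n=(QS_{n-1}\ot1)\sum_{i=1}^n(-1)^{n-i}\sigma_{n-1}\cdots\sigma_i
=(1\ot QS_{n-1})\sum_{i=1}^n(-1)^{i-1}\sigma_1\cdots\sigma_{i-1}.
\end{equation}
The Nichols algebra of $-\sigma$ is $\B=\bigoplus\B_n$, where
$\B_n=QS_n(V^{\ot n})$. By (\ref{cosets}), $\B_n$ is contained in
$\B_{n-1}\ot V$, in $V\ot\B_{n-1}$ and in each $\Im(1-\sigma_i)$. So
$A\ot\B\ot A$ is a subcomplex of the bar resolution of $A$, on which only the
first and the last terms of the differential survive.

The d.g.\ algebra $B$ of \cite{FG} has generators $x,x',e_x$ for $x\in X$,
differential $d(e_x)=x-x'$, and relations
\[
xy=zt,\quad xy'=z't,\quad x'y'=z't',\quad xe_y=e_zt,\quad e_xy'=z'e_t
\]
for $\sigma(x,y)=(z,t)$. By \cite[\S2]{FG}, multiplication gives a bijection
$A\ot TV\ot A\to B$, where the three factors are generated by the $x'$, the $e_x$
and the $x$ respectively. For involutive $\sigma$, $Invo$ is the ideal generated
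by the elements $e_xe_y+e_ze_t$. By (\ref{natural}), moving $x$ or $x'$ across a
word in the $e$'s commutes with the braid action on that word. Hence
\[
B/Invo\cong A\ot\big(TV/\langle\Im(1+\sigma)\rangle\big)\ot A .
\]
Both $A\ot\B\ot A$ and $B/Invo$ have $H_0=A$. We call them {\em acyclic} if they
have no other homology.

\section{A complex associated to each orbit}

\begin{teo}\label{main}
Let $(X,\sigma)$ be a finite solution. The complex $A\ot\B\ot A$ is acyclic if and
only if $\sigma^2=\id$.
\end{teo}

The proof will be completed in Section \ref{secnon}. We first split the complex
into pieces that depend on a single orbit.

\begin{defi}
Let $O$ be a $\BB_n$-set. For $0\le j\le n$ let $C_j(O)$ be the free $k$-module on
the orbits of $\langle\sigma_{j+1},\dots,\sigma_{n-1}\rangle$ in $O$. It is a
$\BB_j$-module, and there are projections $\pr:C_j(O)\to C_{j-1}(O)$. We define a
complex $K(O)$ by
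\[
K_j(O)=QS_j\,C_j(O),\qquad \partial=(-1)^{j-1}\pr .
\]
If the action factors through $\SS_n$, we also define $L(O)$ by
\[
L_j(O)=C_j(O)\Big/\sum_{i<j}(1+\sigma_i)C_j(O),\qquad
d=\sum_{i=1}^j(-1)^{i-1}\pr\,\sigma_{j-1}\cdots\sigma_i .
\]
By (\ref{factor}), the maps $QS_j$ give a surjective chain map $L(O)\to K(O)$.
\end{defi}

Both constructions take disjoint unions to direct sums. For $O=X^n$ we have
$C_j(O)=V^{\ot j}\ot A_{n-j}$, and $K(X^n)$ is the complex
\begin{equation}\label{oneside}
0\to\B_n\to\B_{n-1}\ot A_1\to\cdots\to\B_1\ot A_{n-1}\to A_n\to0 .
\end{equation}

\begin{lem}\label{orbits}
$A\ot\B\ot A$ is acyclic if and only if $K(O)$ is exact for every orbit $O$ of
$X$. In the involutive case the same holds for $B/Invo$ and $L(O)$.
\end{lem}

\begin{proof}
Augment the complex by $A$, and consider its part of weight $n\ge1$, the weight
being the total number of letters. Filter it by the weight $p$ of the left tensor
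factor. The piece with $p=n$, together with the augmentation, is the isomorphism
$A_n\to A_n$. The other graded pieces are, up to the sign of the differential,
$A_p\ot K(X^{n-p})$ for $0\le p<n$. So if $K(X^m)$ is exact for $1\le m<n$, the
part of weight $n$ has the same homology as $K(X^n)$. The claim follows by
induction on $n$. For $B/Invo$ the graded pieces are $A_p\ot L(X^{n-p})$ and the
argument is the same.
\end{proof}

\begin{lem}\label{rings}
Suppose that $A\ot\B\ot A$ is acyclic over $k$. Then it is acyclic over every
nonzero commutative $k$-algebra. If $X$ is finite, it is also acyclic over $\C$.
\end{lem}

\begin{proof}
Assume inductively that $\B_j$ is a direct summand of $V^{\ot j}$ for $j<n$. Then
all terms of (\ref{oneside}) other than $\B_n$ are projective, so this exact
sequence splits. Thus $\B_n$ is a direct summand of $\B_{n-1}\ot V$, and hence of
$V^{\ot n}$. It follows that $\B$ commutes with extension of scalars and that
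(\ref{oneside}) stays exact.

We may therefore replace $k$ by a residue field, and then by its prime field,
since field extensions preserve and reflect exactness. It remains to pass from
$\F_p$ to $\Q$ when $X$ is finite. Let $\wt\B_j$ be the intersection of
$\B_{j,\Q}$ with $\Z_{(p)}[X^j]$. It is a direct summand of $\Z_{(p)}[X^j]$, and
its reduction modulo $p$ contains $\B_{j,\F_p}$. By induction on $j$, this
reduction is contained in the kernel of $\partial$ on $\B_{j-1,\F_p}\ot V$, which
is $\B_{j,\F_p}$. So the modules $\wt\B_j\ot A_{n-j}$ form a complex of finitely
generated free $\Z_{(p)}$-modules that is exact modulo $p$. By Nakayama's lemma it
is exact, and so is its extension to $\Q$.
\end{proof}

\section{A rack associated to a finite solution}

\begin{teo}\label{rack}
Let $(X,\sigma)$ be a finite solution. There exist a finite rack $Q$ and, for each
$n$, a surjective $\BB_n$-equivariant map $X^n\to Q^n$ which is injective on each
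orbit. In particular $X$ and $Q$ have the same orbits up to isomorphism, and $X$
is involutive if and only if $Q$ is trivial. The same holds, with $Q=X$ as a set,
for left non-degenerate solutions of any cardinality.
\end{teo}

We use the guitar map of \cite{So,LYZ,LV}, shifted by an auxiliary word $w$:
\[
J_w(x_1\cdots x_n)=\big({}^wx_1,\ {}^{wx_1}x_2,\ \dots,\ {}^{wx_1\cdots x_{n-1}}x_n\big).
\]
We write $J$ when $w$ is empty. We have
\begin{equation}\label{shift}
J_{ww'}(u)=J_w({}^{w'}u).
\end{equation}
Indeed, if $v=x_1\cdots x_{i-1}$, then by (\ref{blocks}) the $i$-th entry on the
right is the result of acting on $x_i$ with the word $w\,{}^{w'}v\,(w')^v$. This
word is in the orbit of $ww'v$, so (\ref{natural}) applies.

Let $X$ be finite and let $r$ be the least cardinality of a set ${}^wX$. We call
$w$ {\em minimal} if $|{}^wX|=r$; such words are a familiar tool for synchronizing
automata (see for instance \cite{Ka}). If $w$ is minimal, then ${}^{wv}X={}^wX$
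for every word $v$, and every word having $w$ as a factor is minimal.

\begin{lem}\label{sync}
For each $n\ge1$ there is a word $w$ such that $|{}^w(X^n)|\le r^n$. Every word
having $w$ as a factor satisfies the same inequality.
\end{lem}

\begin{proof}
The second claim follows from (\ref{blocks}). For the first one, the case $n=1$ is
the definition of $r$. Suppose that $|{}^w(X^{n-1})|\le r^{n-1}$.

Let $\nu_l$ be the number of non-minimal words of length $l$. They all avoid a
fixed factor, so $\nu_l/|X|^l\to0$. Since the crossing of blocks is bijective,
there are exactly $|X|^{n-1}\nu_l$ pairs $(w',v)\in X^l\times X^{n-1}$ with
$(w')^v$ not minimal. For large $l$ this number is smaller than $|X|^l$. Hence
there is a $w'$ such that $(w')^v$ is minimal for all $v\in X^{n-1}$.

Every element of ${}^{w'w}(X^n)$ has the form
${}^{w'}(vx)={}^{w'}v\ {}^{((w')^v)}x$ with $v\in{}^w(X^{n-1})$ and $x\in X$. There
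are at most $r^{n-1}$ choices for $v$, and for each of them the last letter takes
$r$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rack}]
Choose a minimal word $w_0$ with $|{}^{w_0}(X^2)|\le r^2$, and put $Q={}^{w_0}X$.
Let $w$ be any word beginning with $w_0$. Since ${}^{wv}X=Q$ for all $v$, choosing
the letters one after another shows that $J_w$ maps $X^n$ onto $Q^n$. By
(\ref{shift}) we have $J_w(u)=J({}^wu)$. Counting elements, we obtain:
\begin{equation}\label{bij}
\hbox{if $|{}^w(X^n)|\le r^n$, then $J:{}^w(X^n)\to Q^n$ is bijective.}
\end{equation}

The set ${}^{w_0}(X^2)$ is stable under $\sigma^{\pm1}$ by (\ref{natural}). Using
(\ref{bij}) we transport $\sigma$ to a bijection $\rho$ of $Q^2$. Then
$J_{w_0}\sigma=\rho J_{w_0}$ on $X^2$, and (\ref{shift}) gives
$J_w\sigma=\rho J_w$ on $X^2$ for every $w$ beginning with $w_0$. The first entry
of $J_w\sigma(x,y)$ is ${}^w({}^xy)$, which is the second entry of $J_w(x,y)$. So
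$\rho(a,b)=(b,a\t b)$ for some operation $\t$ on $Q$.

For any $n$, the entries $i,i+1$ of $J_w(x_1\cdots x_n)$ are
$J_{wx_1\cdots x_{i-1}}(x_ix_{i+1})$. By (\ref{natural}), the other entries do not
change when $\sigma_i$ is applied to $x_1\cdots x_n$. Therefore
$J_w\sigma_i=\rho_iJ_w$. Since $J_w$ is surjective for $n=3$, the map $\rho$
satisfies the braid equation. Being bijective, it makes $Q$ a rack.

Given $n$, use Lemma \ref{sync} to choose $w$ beginning with $w_0$ and with
$|{}^w(X^n)|\le r^n$. Let $u,u'$ be in the same orbit with $J_w(u)=J_w(u')$. Then
${}^wu={}^wu'$ by (\ref{bij}), and $w^u=w^{u'}$ by (\ref{natural}). The crossing of
blocks is injective, so $u=u'$. Thus $J_w$ is the required map. A solution is
involutive when all its orbits for $n=2$ have at most two elements, so $X$ is
involutive if and only if $Q$ is.

If $X$ is left non-degenerate, $J$ is bijective on every $X^n$, and the same proof
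works with $w_0$ and $w$ empty.
\end{proof}

\section{1st application: involutive solutions}

In this section $\sigma^2=\id$ and $X$ may be infinite. We write $C_p\subseteq\SS_p$
for the group generated by a $p$-cycle.

\begin{defi}
$\PP(X)$ is the set of primes $p$ such that $\SS_p/C_p$ is isomorphic to an orbit
in $X^p$. In particular, $2\in\PP(X)$ if and only if $\sigma$ has a fixed point.
\end{defi}

\begin{teo}\label{invo}
Let $(X,\sigma)$ be an involutive solution.
\begin{enumerate}
\item $A\ot\B\ot A$ is acyclic if and only if every odd $p\in\PP(X)$ is invertible
in $k$.
\item $B/Invo$ is acyclic if and only if every $p\in\PP(X)$ is invertible in $k$.
\end{enumerate}
\end{teo}

We need the following theorem of Cameron \cite{Ca}: a finite permutation group
that contains all the cycles of each of its elements is the direct product of its
transitive constituents, and each of these is a full symmetric group or a cyclic
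group of prime order.

\begin{lem}\label{stab}
The stabilizer $H$ of a word in $X^n$ is a product $H_1\times\dots\times H_s$,
acting on the blocks $\Omega_1,\dots,\Omega_s$ of a partition of $\{1,\dots,n\}$.
Each $H_i$ is either the symmetric group of $\Omega_i$, or $C_p$ with
$p=|\Omega_i|\in\PP(X)$ odd. If some $H_i$ is a nontrivial symmetric group, then
$2\in\PP(X)$.
\end{lem}

\begin{proof}
Let $c$ be a cycle of $h\in H$. Moving the word in its orbit, we may assume that
$c$ is supported on $\{1,\dots,m\}$. Then $h\in\SS_m\times\SS_{n-m}$, a group
acting on $X^m\times X^{n-m}$ factor by factor. So $c$ fixes the word, and
Cameron's theorem applies. In the same way we may assume that a given block is
$\Omega_i=\{1,\dots,m\}$. The prefix of length $m$ then has stabilizer $H_i$,
which gives the assertions about $\PP(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invo}]
Let $O=\SS_n/H$ be an orbit. A basis of $C_j(O)$ is given by the $j$-tuples of
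distinct elements of $\{1,\dots,n\}$, modulo $H$. The group $\SS_j$ permutes the
entries and $\pr$ deletes the last one. So $L(O)$ is the complex of
$H$-coinvariants of $\Lambda^\bullet(k^n)$, whose differential is the derivation
sending each basis vector $\varepsilon_a$ of $k^n$ to $1$. In particular
\[
L(O)\cong\bigotimes_i\Lambda^\bullet(k^{\Omega_i})_{H_i}.
\]

For a $j$-subset $T$, let $H^T$ be the group of permutations of $T$ induced by its
setwise stabilizer in $H$. The $\SS_j$-module $C_j(O)$ is the sum of the modules
$k[\SS_j/H^T]$, over the subsets $T$ modulo $H$. Let $L_T$ be the corresponding
summand of $L_j(O)$. By Lemma \ref{stab} there are two cases.
\begin{itemize}
\item $|T\cap\Omega_i|\ge2$ for some symmetric factor $H_i$. Then $H^T$ contains a
transposition, $L_T\cong k/2k$, and $QS_j$ vanishes on it.
\item Otherwise $H^T$ is a product of groups $C_p$ with $p\in\PP(X)$ odd. Then
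$L_T\cong k$, and $QS_j$ sends its generator to $|H^T|$ times a signed sum of the
basis elements of $k[\SS_j/H^T]$.
\end{itemize}

Assume that the odd primes of $\PP(X)$ are invertible. Then $K(O)$ is the quotient
of $L(O)$ by the summands of the first kind. So it is a tensor product with one
factor for each $H_i$. A symmetric group contributes the complex
$\id:k\to k$. A group $C_p$ contributes $\Lambda^\bullet(k^p)_{C_p}$, which is
contracted by multiplication by $\frac1p\sum_a\varepsilon_a$. Hence $K(O)$ is
exact. If all primes of $\PP(X)$ are invertible, then the summands of the first
kind vanish or do not occur, and $L(O)\cong K(O)$ is exact too.

Conversely, suppose that $p\in\PP(X)$ is not invertible, and let $O=\SS_p/C_p$. If
$p=2$, then $L_2(O)=k/2k\ne0$ and $d$ vanishes on it. If $p$ is odd, $L(O)$ is a
bounded complex of free modules whose top differential is $\pm p:k\to k$. If it
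were exact it would split, and $p$ would be a unit. So $L(O)$ is not exact in
either case.

Finally, for $p$ odd, consider $K(O)$ over a residue field of $k$ of
characteristic $p$. We have $K_p(O)=0$, $\dim K_0(O)=1$, and
$\dim K_j(O)=\frac1p\binom pj$ for $0<j<p$. The Euler characteristic is $1$, so
$K(O)$ is not exact. Lemmas \ref{orbits} and \ref{rings} finish the proof.
\end{proof}

\begin{coro}\label{finiteinvo}
Let $(X,\sigma)$ be involutive, and finite or left non-degenerate.
\begin{enumerate}
\item Over any $k$, the complex $A\ot\B\ot A$ is a free resolution of $A$ as a
bimodule. It is the quotient of $B/Invo$ by the ideal generated by the elements
$e_xe_y$ with $\sigma(x,y)=(x,y)$.
\item $B/Invo$ is acyclic if and only if $2$ is invertible in $k$.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem \ref{rack}, $X$ has the same orbits as a trivial rack, on whose words
$\SS_n$ acts by permuting the letters. So all stabilizers are products of symmetric
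groups, and $\PP(X)=\{2\}$. Now apply Theorem \ref{invo}. Its proof, for $j=n$,
shows that each free orbit contributes a copy of $k$ to $\B_n$ and that the other
orbits contribute nothing. The non-free orbits are those containing a word fixed
by some $\sigma_i$. This gives the freeness of $\B$ and the description as a
quotient.
\end{proof}

For these solutions, then, the Yang-Baxter complex normalized as in part 1 computes
the Hochschild (co)homology of $A$, with coefficients in any bimodule and in any
characteristic. Part 1 contains the ``if'' direction of Theorem \ref{main}.

\section{2nd application: non-involutive solutions}\label{secnon}

By Lemmas \ref{orbits} and \ref{rings} and Theorem \ref{rack}, to finish the proof
of Theorem \ref{main} we must show that a finite rack with acyclic complex over
$\C$ is trivial. We take $k=\C$ and distinguish two cases.

\subsection{Quandle case}

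Let $X$ be a finite quandle. For $w=w_1\cdots w_n\in X^n$ put $\ell_i(w)=1$ if
$w_i\ne w_{i+1}$, and $\ell_i(w)=0$ otherwise.

\begin{lem}\label{cocycle}
If $A\ot\B\ot A$ is acyclic, then for each $n$ there are functions
$\phi:\BB_n\times X^n\to\C$ and $f_i:X^n\to\C$ such that
\[
\phi(\beta\gamma,w)=\phi(\beta,\gamma w)+\phi(\gamma,w),\qquad
\phi(\sigma_i,w)=\ell_i(w)+f_i(w)-f_i(\sigma_iw).
\]
\end{lem}

\begin{proof}
Let $F$ be the space of functions on $X^n$, and put $\tau_if=f\circ\sigma_i$. The
$\tau_i$ satisfy the braid relations. In this proof $QS_I$ and $P_{J,I}$ are
evaluated at the $\tau_i$; then $QS_I$ is the transpose of the original operator.

The graded dual $\B^*=\bigoplus_m(V^{\ot m})^*/\Ker\,QS_m$ is an algebra under
concatenation. The duals of the exact sequences (\ref{oneside}) give, after
dropping the signs, a free resolution $\B^*\ot A_\bullet^*$ of the trivial left
$\B^*$-module. Its $i$-th term is generated in weight $i$, so
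$\mathrm{Tor}^{\B^*}_i(\C,\C)$ is concentrated in weight $i$.

Consider the complex $\wt D^q=\bigoplus_{|I|=q}F$, where
$I\subseteq\{1,\dots,n-1\}$, with differential
\[
(\delta a)_J=\sum_{j\in J}(-1)^{|\{i\in J\,:\,i<j\}|}
P_{J,J\setminus j}\,a_{J\setminus j}.
\]
By (\ref{cosets}), $\delta^2=0$ and $D^q=\bigoplus_{|I|=q}QS_IF$ is a subcomplex.
If the complement of $I$ cuts a word into pieces of lengths $n_1,\dots,n_{n-q}$,
then $QS_IF\cong\B^*_{n_1}\ot\cdots\ot\B^*_{n_{n-q}}$. After multiplying the
summand $I$ by $(-1)^{\sum_{i\in I}i}$, this identifies $D$ with the weight $n$
part of the reduced bar complex of $\B^*$. So $H^2(D)$ is the weight $n$ part of
$\mathrm{Tor}_{n-2}$, and $H^2(D)=0$.

For $i<j$ we have $(\delta a)_{\{i,j\}}=P_{ji}a_j-P_{ij}a_i$, where
\[
P_{ij}=1-\tau_j\ \hbox{ if }|i-j|>1,\qquad
P_{ij}=1-\tau_j+\tau_i\tau_j\ \hbox{ if }|i-j|=1 .
\]
Expanding the braid relations, one sees that $\delta a=0$ is exactly the condition
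for $\phi(\sigma_i,-)=a_i$ to extend to a function satisfying the first identity
of the statement.

We claim that $\delta\ell\in D^2$, where $\ell=(\ell_i)\in\wt D^1$. Granting this,
$\delta\ell$ is a cocycle of $D$, so $\delta\ell=\delta b$ with
$b_i\in(1-\tau_i)F$. Then $a=\ell-b$ proves the lemma.

If $|i-j|>1$, then $\tau_j\ell_i=\ell_i$ and $(\delta\ell)_{\{i,j\}}=0$. For
adjacent indices, say $1$ and $2$, the quandle axioms give
\[
\tau_i\ell_i=\ell_i,\qquad \tau_1\tau_2\ell_1=\ell_2,\qquad
\tau_2\tau_1\ell_2=\ell_1 .
\]
View $F$ as a $\BB_3$-module through $\tau_1,\tau_2$, and put $U=\tau_1\tau_2$ and
$S=U\tau_1=\tau_2U$. Then $S$ exchanges $\ell_1$ and $\ell_2$, so $\ell_1$ lies in
the submodule $F_0$ fixed by the central element $S^2=U^3$. This is a module over
\[
\BB_3/\langle S^2\rangle=\langle S\rangle*\langle U\rangle\cong\Z/2*\Z/3 ,
\]
and the action has finite image. Hence we can write
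\[
U\ell_1=c+(1-S)f-(1-U)g,\qquad f,g\in F_0,\quad c\in F_0^{\BB_3}.
\]
There is a $1$-cocycle of the free product with values $(1-S)f$ at $S$ and
$(1-U)g$ at $U$. Pull it back to $\BB_3$ and add the homomorphism sending both
generators to $c$. Since $S=U\tau_1$, the resulting cocycle $\psi$ has
$\psi(\tau_1)=\ell_1$. From $U\tau_1=\tau_2U$ we get
$\psi(\tau_2)=\ell_2+(1-\tau_2)\psi(U)$. The braid relation gives
$P_{12}\psi(\tau_1)=P_{21}\psi(\tau_2)$, and therefore
\[
(\delta\ell)_{\{1,2\}}=-P_{21}(1-\tau_2)\psi(U)=-QS_{\{1,2\}}\psi(U).
\]
This proves the claim.
\end{proof}

\begin{prop}\label{quandle}
If $X$ is a finite nontrivial quandle, $A\ot\B\ot A$ is not acyclic.
\end{prop}

\begin{proof}
Suppose that it is. Choose $x,y$ with $x\t y\ne x$, and $N\geq1$ with $R_z^N=\id$
for all $z$. Let $m=qN$ with $q$ large, and take $\phi$ from Lemma \ref{cocycle}
with $n=2m$. For a nonempty set $Y\subseteq X^n$, let $\mu_Y(\beta)$ be the mean of
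$\phi(\beta,-)$ over $Y$. The function $\mu_Y$ is a homomorphism on the subgroup
of $\BB_n$ that preserves $Y$. Put
\[
\gamma_j=\sigma_{j-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{j-1},\qquad
Z_j=\gamma_2\cdots\gamma_j .
\]
The full twist $Z_j$ is central in $\BB_j$ and is a product of $j(j-1)$ generators.
We compute its mean over two sets.

First let $W=\{z^my^m:z=R_y^i(x),\ i\in\Z\}$, where powers denote repeated letters.
For $i\ne m$, the generator $\sigma_i$ fixes each $w\in W$, and so
$\phi(\sigma_i,w)=0$. Since $R_z^m=\id$ for all $z$, the braid $\gamma_{m+1}$ sends
$z^my^m$ to $(z\t y)^my^m$; thus it permutes $W$. It follows that every $\gamma_j$
preserves $W$, that $\mu_W(\gamma_j)=0$ for $j\le m$, and that $\mu_W(\gamma_j)$
has one and the same value $c$ for all $j>m$. Hence
\[
\mu_W(Z_j)=(j-m)c\qquad(m<j\le2m).
\]

Next, for $m<j\le 2m$, let $O_j$ be the $\BB_j$-orbit of $x^my^m$; it contains $W$.
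The homomorphism $\mu_{O_j}$ takes the same value $\epsilon_j$ on the conjugate
elements $\sigma_1,\dots,\sigma_{j-1}$. By Lemma \ref{cocycle}, $\epsilon_j$ is
the mean of $\ell_i$ over $O_j$ for any $i<j$. So $0\le\epsilon_j\le1$ and
$\mu_{O_j}(Z_j)=j(j-1)\epsilon_j$.

The two means agree. Indeed, choose $e\ge1$ such that $Z_j^e$ acts trivially on
$X^n$. For $\beta\in\BB_j$, the equality $Z_j^e\beta=\beta Z_j^e$ gives
$\phi(Z_j^e,\beta w)=\phi(Z_j^e,w)$. So $\phi(Z_j^e,-)$ is constant on $O_j$, and
$e\mu_W(Z_j)=e\mu_{O_j}(Z_j)$. Taking $j=m+1$ and $j=2m$ we find
\[
(m+1)m\,\epsilon_{m+1}=c=2(2m-1)\epsilon_{2m}<4m .
\]
Therefore $m\epsilon_{m+1}<4$. In other words, a word in the $\BB_{m+1}$-orbit of
$x^my$ has on average fewer than $4$ pairs of distinct adjacent letters. At least
half of these words have at most $7$ such pairs, so
\[
|O_{m+1}|\le2(m+1)^7|X|^8 .
\]
On the other hand, each $z^N$ is central in $A$, and
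$x^Ny=y(x\t y)^N=(x\t y)^Ny$ in $A$. So the orbit of $x^my$ contains the $2^q$
words $z_1^N\cdots z_q^Ny$ with $z_i\in\{x,x\t y\}$. For large $q$ this contradicts
the previous bound.
\end{proof}

\subsection{Non-quandle case}

\begin{prop}\label{nonquandle}
If $X$ is a finite rack which is not a quandle, $A\ot\B\ot A$ is not acyclic.
\end{prop}

\begin{proof}
Take $x$ with $x\t x\ne x$. The identity $R_{a\t b}=R_bR_aR_b^{-1}$ shows that all
the elements $R_x^i(x)$ have right translation $R_x$. They form a subrack, whose
orbits are orbits of $X$. By Lemma \ref{orbits} we may assume that $X$ is this
subrack. So $\sigma(a\ot b)=b\ot ga$, where $g$ permutes $X$ in a single cycle of
length $m\ge2$.

Suppose that the complex is acyclic. Exactness of (\ref{oneside}) gives
$\B_n=(\B_{n-1}\ot V)\cap\Im(1-\sigma_{n-1})$ for $n\geq 2$, and by induction
\begin{equation}\label{quad}
\B_n=\bigcap_i\Im(1-\sigma_i).
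\end{equation}

If $m>2$, choose a basis of eigenvectors of $g$ containing a vector $v$ with
eigenvalue $\zeta\ne\pm1$. Let $n\ge2$ be the order of $-\zeta$. Then $v^{\ot n}$
belongs to the right hand side of (\ref{quad}). But $QS_n$ preserves the span of
the other monomials in the basis, and it multiplies $v^{\ot n}$ by
$\prod_{j=1}^n\sum_{i<j}(-\zeta)^i=0$. So $v^{\ot n}\notin\B_n$, a contradiction.

Now let $m=2$, and take a basis $u,v$ with $gu=u$ and $gv=-v$. Then
$\Im(1-\sigma)$ is spanned by $uv,vu,vv$. By (\ref{quad}), the words not containing
$uu$ form a basis of $\B$. So the component $\B_{3,10}$, of degree $3$ in $u$ and
$10$ in $v$, has dimension $\binom{11}3=165$. We will show that its dimension is at
most $164$.

Give $u$ odd parity and $v$ even parity. Let $\partial_u,\partial_v$ be the
derivations of $TV$ obeying the rule
$\partial(ab)=\partial(a)b+(-1)^{|a|}a\,\partial(b)$, with
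$\partial_uu=\partial_vv=1$ and $\partial_uv=\partial_vu=0$. The second formula in
(\ref{factor}) says that, for $f$ without constant term,
\begin{equation}\label{rec}
QS(f)=u\,QS(\partial_uf)+v\,QS(\partial_vf).
\end{equation}
Consider the following power series in commuting variables $s,t_i$, with
coefficients in $TV$:
\begin{align*}
&E(s)=e^{sv},\qquad E(s;t_1)=e^{(s+t_1)v}u\,e^{t_1v},\qquad
E(s;t_1,t_2)=e^{(s+t_1)v}u\,e^{(t_1-t_2)v}u\,e^{-t_2v},\\
&E(s;t_1,t_2,t_3)=e^{(s+t_1)v}u\,e^{(t_1-t_2)v}u\,e^{(t_3-t_2)v}u\,e^{t_3v}.
\end{align*}
Each of them satisfies $\partial_vE=sE$, and
\begin{align*}
\partial_uE(s;t_1)&=E(s+2t_1),\\
\partial_uE(s;t_1,t_2)&=E(s+2t_1;-t_2)-E(s+2t_2;t_1-2t_2),\\
\partial_uE(s;t_1,t_2,t_3)&=E(s+2t_1;-t_2,-t_3)-E(s+2t_2;t_1-2t_2,-t_3)\\
&\quad+E(s+2t_3;t_1-2t_3,t_2-2t_3).
\end{align*}
Let the braid groups act linearly on tuples $t=(t_1,\dots,t_a)$ through the
solution $\theta(t_1,t_2)=(t_2,2t_2-t_1)$. In these three formulas the $i$-th term
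is $(-1)^{i-1}E(s+2p_1;-p')$, where $(p_1,p')=\theta_1\cdots\theta_{i-1}t$. Define
recursively
\[
G(s)=(1-sv)^{-1},\qquad G(s;p_1,p')=(1-sv)^{-1}u\,G(s+2p_1;-p').
\]
By (\ref{rec}) we have $QS\,E(s)=G(s)$, and
$QS\,E=(1-sv)^{-1}u\,QS(\partial_uE)$ for $a\ge1$. Induction on $a$, together with
the second formula in (\ref{factor}) for $\theta$, now gives
\[
QS\,E(s;t_1,t_2,t_3)=\sum_{\pi\in\SS_3}\sgn(\pi)\,G\big(s;T_\pi(t_1,t_2,t_3)\big).
\]
The four exponents in $E(s;t_1,t_2,t_3)$ are independent linear forms. So the
coefficients of the monomials of degree $10$ in this identity span $\B_{3,10}$.
Consequently $\dim\B_{3,10}$ is at most the rank of $QS_3$, evaluated at the
operators $\tau_if=f\circ\theta_i$, on the space of forms of degree $10$ in
$s,t_1,t_2,t_3$.

The forms $s$ and $t_1-t_2+t_3$ are invariant. On $\xi=t_1-t_2$ and $\eta=t_2-t_3$
the action is
\[
\tau_1\xi=\xi,\quad\tau_1\eta=\eta-\xi,\qquad\tau_2\xi=\xi+\eta,\quad\tau_2\eta=\eta .
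\]
So our space is the sum, over $0\le j\le10$, of $11-j$ copies of the space $W_j$ of
forms of degree $j$ in $\xi,\eta$. The operator $QS_3$ kills $\xi^j$ and $\eta^j$.
Its rank is therefore $0$ on $W_0$ and at most $j-1$ on $W_j$ for $j\ge1$, and
these bounds add up to
\[
\sum_{j=1}^{10}(11-j)(j-1)=165 .
\]
It remains to improve the bound $9$ on $W_{10}$. The operators $U=\tau_1\tau_2$ and
$S=\tau_2U$ have eigenvalues $e^{\pm i\pi/3}$ and $\pm i$ on $W_1$. So on $W_{10}$
we have $U^3=S^2=1$, and their fixed spaces have dimensions $3$ and $5$. Moreover
\[
QS_3=(1-\tau_2+\tau_1\tau_2)(1-\tau_1)=\big((1+U+U^2)-(1+S)U^2\big)(1-\tau_1)
\]
on $W_{10}$. The image lies in the sum of the two fixed spaces, so the rank is at
most $8$. Hence $\dim\B_{3,10}\le164$.
\end{proof}

The last dimension count is the classical one for period polynomials of modular
forms of weight $12$ (see \cite{KZ}). Propositions \ref{quandle} and
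\ref{nonquandle} complete the proof of Theorem \ref{main}.

\begin{coro}\label{koszul}
Let $k$ be a field and $(X,\sigma)$ a finite solution. The Nichols algebra $\B$ of
$-\sigma$ is a Koszul algebra if and only if $\sigma^2=\id$.
\end{coro}

\begin{proof}
The basis $X$ identifies $V$ with $V^*$, and $\sigma$ with the transpose of
$\sigma^{-1}$. The duals of the complexes (\ref{oneside}) for $\sigma^{-1}$ then
form the Koszul complex $\B\ot A^*_\bullet$ of the algebra $\B$. This is a
resolution of $k$ if and only if $\B$ is Koszul. Apply Lemma \ref{orbits} and
Theorem \ref{main} to $\sigma^{-1}$.
\end{proof}

\section{Infinite solutions}

\begin{teo}\label{infinite}
\begin{enumerate}
\item For every set of primes $\PP$ there is a countable involutive solution with
$\PP(X)=\PP$. In particular, there is a countable involutive solution for which
neither $B/Invo$ nor $A\ot\B\ot A$ is acyclic over any field of odd characteristic.
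\item There is a countable non-involutive solution for which $A\ot\B\ot A$ is
acyclic over every $k$.
\end{enumerate}
\end{teo}

We will first build the required orbits in a quiver, and then transfer them to a
set. The transfer uses a bijective $1$-cocycle, as in the theory of
non-degenerate solutions \cite{ESS}.

\begin{lem}\label{group}
There are a countable group $G$ and a function $f:G\to\Z$ such that $G$ acts simply
transitively, by left translation, on the set $f+\Z[G]$ of functions that differ
from $f$ at finitely many points.
\end{lem}

\begin{proof}
It is enough to find $G$ and a bijection $c:G\to\Z[G]$ with $c(gh)=c(g)+gc(h)$.
Indeed, let $f(h)$ be the coefficient of $1$ in $c(h^{-1})$; then $gf=f+c(g)$.

Call a cocycle $c:G\to\Z[G]$ {\em free} if the action $g*\eta=c(g)+g\eta$ on
$\Z[G]$ is free. A free cocycle is injective. Let $c$ be free and let
$\xi\in\Z[G]\setminus c(G)$. Let $G'$ be the free product of $G$ and an infinite
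cyclic group $\langle t\rangle$, and extend $c$ to $G'\to\Z[G']$ by $c(t)=\xi$. We
claim that the extension is free.

Suppose that $g\ne1$ fixes some $\eta\in\Z[G']$; we may replace $g$ by a conjugate.
If $g\in G$, then $g$ fixes the component of $\eta$ in $\Z[G]$, which is
impossible. Otherwise we may assume that
$g=g_1t^{\epsilon_1}\cdots g_mt^{\epsilon_m}$ is cyclically reduced. That is,
$m\ge1$, $g_j\in G$, $\epsilon_j=\pm1$, and $g_j\ne1$ whenever
$\epsilon_j=-\epsilon_{j-1}$, with indices modulo $m$. Put
$h_j=g_1t^{\epsilon_1}\cdots g_{j-1}t^{\epsilon_{j-1}}$. Let $\alpha_j=\xi$ if
$\epsilon_j=1$, let $\beta_j=\xi$ if $\epsilon_{j-1}=-1$, and let them be $0$
otherwise. Since $c(t^{-1})=-t^{-1}\xi$, we have
\[
0\equiv c(g)\equiv\sum_{j=1}^mh_j\,(g_j*\alpha_j-\beta_j)
\pmod{(1-g)\Z[G']}.
\]
By the normal form theorem for free products, the cosets $g^ih_jG$ with $i\in\Z$
and $1\le j\le m$ are pairwise distinct. Hence $g_j*\alpha_j=\beta_j$ for all $j$.
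As $0$ and $\xi$ lie in different $G$-orbits, $\alpha_j=\beta_j$, which means
$\epsilon_j=-\epsilon_{j-1}$. Freeness then gives $g_j=1$, a contradiction. This
proves the claim.

Freeness is preserved by increasing unions. Starting from the trivial group, and
applying the claim countably many times, we can embed any countable $G$ with a free
cocycle in a countable $G_1$ with a free cocycle whose image contains $\Z[G]$.
Repeat this process and take the union.
\end{proof}

A {\em braided quiver} \cite{An} is a quiver with a bijection $\sigma$ of its set
of paths of length $2$, which preserves the endpoints and satisfies the braid
equation on paths of length $3$. The group $\BB_n$ acts on its paths of length $n$.

Given $\BB_{n_h}$-sets $O_h$ for $1\le h\le s$, their {\em shuffle product} is the
set of tuples $(\lambda;o_1,\dots,o_s)$, where $o_h\in O_h$ and $\lambda$ is a word
with $n_h$ letters equal to $h$ for each $h$. If $\lambda_i\ne\lambda_{i+1}$, then
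$\sigma_i$ exchanges these two letters. If they are the $l$-th and the $(l+1)$-th
occurrences of $h$, then $\sigma_i$ acts by $\sigma_l$ on $o_h$. This is a braid
group action. Indeed, the only case of the braid relation needing a check is that
of three adjacent letters of which exactly two are equal. There both sides reverse
the three letters and act once, by the same generator, on the same $o_h$.

\begin{prop}\label{quiver}
Let $E$ be a countable braided quiver with at least one arrow. There is a countable
solution $X$ such that every orbit of paths of positive length in $E$ is isomorphic
to an orbit of $X$, and every orbit of $X$ is isomorphic to a shuffle product of
such orbits. If $E$ is involutive, so is $X$.
\end{prop}

\begin{proof}
Adding isolated vertices, we may assume that the vertex set of $E$ is $\Z$. Take
$G$ and $f$ from Lemma \ref{group}, and define a quiver $\wt E$ with vertex set
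$f+\Z[G]$. An arrow starting at $\varphi$ is a pair $(h,e)$, with $h\in G$ and $e$
an arrow of $E$ starting at $\varphi(h)$. Its target is obtained from $\varphi$ by
changing the value at $h$ to the target of $e$.

On a path $(h,e)(h',e')$, let $\sigma$ exchange the two pairs if $h\ne h'$, and
apply the braiding of $E$ to $ee'$ if $h=h'$. In any path of $\wt E$, the arrows
with a given label $h$ form a path of $E$. Thus the orbit of a path is the shuffle
product of the orbits of these paths of $E$, and $\wt E$ is a braided quiver. Every
path of $E$ arises from a path of $\wt E$ with a single label.

The group $G$ acts on $\wt E$, by translation on the vertices and on the labels,
and it commutes with $\sigma$. Let $X$ be the set of $G$-orbits of arrows. Since
$G$ is simply transitive on vertices, each word in $X^n$ lifts to a unique path
starting at any given vertex. So $\sigma$ descends to a solution on $X$, and $X^n$
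is isomorphic to the $\BB_n$-set of paths of length $n$ starting at any given
vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
1. For a prime $p$, consider the quiver whose vertices are the subsets of $\Z/p$
and whose arrows add one element. The group $\SS_n$ acts on its paths of length $n$
by reordering the added elements, and this commutes with the translations by
$C_p$. Let $E_p$ be the quotient quiver. The group $C_p$ acts freely on the
nonempty proper subsets, and all the interior vertices of a path are of this kind.
So the paths of $E_p$ are the $C_p$-orbits of paths, and $E_p$ is an involutive
braided quiver.

The paths of length $p$ in $E_p$ form the $\SS_p$-set $\SS_p/C_p$. A shorter path
has trivial stabilizer, because at least one of its endpoints is a nonempty proper
subset. Apply Proposition \ref{quiver} to the disjoint union of the $E_p$ for
$p\in\PP$ and one extra arrow. A stabilizer in a shuffle product is conjugate to
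the product of the stabilizers in the factors, so $\PP(X)=\PP$. For the last
assertion, take for $\PP$ the set of all primes and use Theorem \ref{invo}.

2. Let $E$ consist of three paths of length $2$ having only their endpoints in
common, and let $\sigma$ permute them cyclically. There are no paths of length $3$,
so $E$ is a braided quiver. The solution $X$ of Proposition \ref{quiver} has an
orbit with three elements in $X^2$, so it is not involutive.

Let $O$ be an orbit of $X$, a shuffle product of orbits $O_1,\dots,O_s$ of $E$. Each
$K(O_h)$ is either $\id:k\to k$ or
\[
0\to(1-\sigma)k^3\to k^3\to k\to0 .
\]
In both cases it is contractible, and each $K_j(O_h)$ is a direct summand of
$C_j(O_h)$. By Lemma \ref{orbits}, it is enough to show that
$K(O)\cong\bigotimes_hK(O_h)$.

We have $C_j(O)=\bigoplus_\lambda\bigotimes_hC_{j_h}(O_h)$, where $\lambda$ runs
over the words of length $j$ in which each $h$ occurs $j_h\le n_h$ times. Let
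$\sgn(\lambda)$ be $-1$ to the number of inversions of $\lambda$. For fixed
$\lambda$, a permutation $\pi\in\SS_j$ amounts to a rearrangement $\lambda'$ of
$\lambda$ together with permutations $\pi_h\in\SS_{j_h}$. The braid $T_\pi$ maps the
summand $\lambda$ to the summand $\lambda'$ by $\bigotimes T_{\pi_h}$, and
$\sgn(\pi)=\sgn(\lambda)\sgn(\lambda')\prod\sgn(\pi_h)$. Hence the map
\[
\bigoplus_{j_1+\dots+j_s=j}\ \bigotimes_hK_{j_h}(O_h)\to K_j(O),\qquad
\kappa\mapsto\sum_{\lambda'}\sgn(\lambda')\,(\lambda';\kappa),
\]
where $\lambda'$ runs over the words with $j_h$ letters $h$, is bijective. Deleting
a final letter $h$ changes $\sgn(\lambda')$ by $(-1)^{\sum_{h'>h}j_{h'}}$. So
$\partial=(-1)^{j-1}\pr$ corresponds to
$\sum_h(-1)^{\sum_{h'<h}j_{h'}}\partial_h$, the differential of the tensor product.
\end{proof}

Our results decide the acyclicity of $A\ot\B\ot A$ for all finite solutions and for
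all involutive ones, but not for an arbitrary infinite solution. By Theorem
\ref{rack} and Corollary \ref{finiteinvo}, Theorem \ref{main} extends to all left
non-degenerate solutions exactly when the following question has a negative answer.

\begin{question}
Is there an infinite nontrivial rack for which $A\ot\B\ot A$ is acyclic?
\end{question}

\end{document}
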